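\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Rea}{\mathbb R}
\newcommand{\Met}{\mathcal M}
\newcommand{\Banach}{\mathcal B}
\newcommand{\Corr}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Universality of distances]{Universality of distances between metric and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every analytic pseudometric is realized, with an arbitrarily small additive error, by each of the Gromov-Hausdorff, Hausdorff-Lipschitz, Lipschitz, Banach-Mazur, net and uniform distances. In particular, every analytic equivalence relation can be coded by reflexive Banach spaces so that equivalent points give $(1+\eps)$-isomorphic spaces, while inequivalent points give spaces with no coarse Lipschitz embedding between them. This confirms, for all these distances, a conjecture of C\'uth, Doucha and Kurka. We also show that the quasi-isometry distance is universal with no error, and we characterize the pseudometrics which the Gromov-Hausdorff distance realizes with no error.
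\end{abstract}
\maketitle

\section*{Introduction}
Metric geometry and Banach space theory compare their objects by distances, such as the Gromov-Hausdorff distance $\rho_{GH}$ and the logarithmic Banach-Mazur distance $\rho_{BM}$. C\'uth, Doucha and Kurka \cite{CDK2} proved that on the small scale these two have the same complexity as the Lipschitz distance $\rho_L$, the Hausdorff-Lipschitz distance $\rho_{HL}$ and the net distance $\rho_N$, and that all of them reduce to the uniform distance $\rho_U$. Their theorem compares the distances with each other. It does not say how much of the class of all analytic pseudometrics they capture, nor what happens away from distance zero.

One limitation is known. The relation $E_1$ of eventual equality of sequences of reals is not Borel reducible to the relation $\rho_{GH}=0$, see \cite{CDK1}. So $\rho_{GH}$ is not a universal analytic pseudometric. Our main result says that every such limitation concerns the scale zero only. For a pseudometric $\rho$ with values in $[0,\infty]$ and $\eps\geq0$, put
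\[
\rho_\eps(x,y)=\max\{\rho(x,y),\eps\}\quad\text{for }x\neq y,\qquad \rho_\eps(x,x)=0.
\]

\begin{thm}\label{thm:main}
Let $\rho$ be an analytic pseudometric on a standard Borel space $X$ and let $\eps>0$.
\begin{enumerate}
\item There are Borel assignments $x\mapsto M_x$ and $x\mapsto N_x$ of Polish metric spaces such that, for all $x,y\in X$,
\[
\rho_{GH}(M_x,M_y)=\rho_{HL}(N_x,N_y)=\rho_L(N_x,N_y)=\rho_\eps(x,y).
\]
\item There is a Borel assignment $x\mapsto B_x$ of reflexive Banach spaces with unconditional bases such that, for all $x,y\in X$,
\[
2\rho_N(B_x,B_y)=\rho_U(B_x,B_y)=2\rho_L(B_x,B_y)=\rho_{BM}(B_x,B_y)=\rho_\eps(x,y).
\]
\end{enumerate}
\end{thm}

Thus every uniformly discrete analytic metric is Borel-isometrically reducible to each of the six distances. In particular, each of them reduces to any other with no multiplicative loss and with additive error at most $\eps$. By the result on $E_1$, the theorem is false for $\eps=0$. For equivalence relations we obtain the following.

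\begin{cor}\label{cor:gap}
Let $E$ be an analytic equivalence relation and $\eps>0$. There is a Borel assignment $x\mapsto B_x$ of separable reflexive spaces such that $\rho_{BM}(B_x,B_y)\leq\eps$ if $xEy$, and $B_x$ admits no coarse Lipschitz embedding into $B_y$ otherwise. Moreover, for each distance in Theorem~\ref{thm:main}, being at finite distance is a complete analytic equivalence relation.
\end{cor}

The closest earlier result is the theorem of Ferenczi, Louveau and Rosendal \cite{FLR} that linear isomorphism and Lipschitz isomorphism are complete analytic, which is the last assertion for $\rho_{BM}$ and $\rho_L$. \'Alvarez L\'opez and Candel \cite{AC} showed that finite Gromov-Hausdorff distance is not reducible to an orbit equivalence relation. The introduction of \cite{CDK1} proposes to study reductions between distances on the large scale, and conjectures that finite distance is complete analytic for the pseudometrics bi-reducible with $\rho_{GH}$. Corollary~\ref{cor:gap} proves this for every unbounded distance considered in \cite{CDK2}.

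Two further results deal with $\eps=0$. A universal analytic pseudometric was obtained in \cite{CDK1} from a universal analytic set. We give a geometric one. Let $\rho_{QI}$ be the logarithm of the best multiplicative constant of a quasi-isometry (Definition~\ref{def:QI}).

\begin{thm}\label{thm:QI}
Every analytic pseudometric is Borel-isometrically reducible to $\rho_{QI}$ on Polish metric spaces.
\end{thm}

On Banach spaces $\rho_{QI}$ is the net distance, so there it is not universal.

\begin{thm}\label{thm:char}
An analytic pseudometric is Borel-isometrically reducible to $\rho_{GH}$ if and only if it has a lower semicontinuous presentation in the sense of Definition~\ref{def:pres}.
\end{thm}

Kurka \cite{Ku} gave a Borel-uniformly continuous reduction to $\rho_{GH}$ of every orbit pseudometric $\inf_g d(gx,y)$ for which $d$ is a supremum of continuous pseudometrics. He asked whether lower semicontinuity of $d$ suffices \cite[Question~4.1]{Ku}. Theorem~\ref{thm:char} shows that it does, even for an isometric reduction.

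Let us indicate the methods. Louveau and Rosendal \cite{LR} coded analytic relations by embeddings between trees of finite approximations to witnesses, and \cite{FLR} builds Banach spaces on such trees. We allow a branch to discard its witness and pay for a new one. This turns embeddings into isomorphisms that change the payments only slightly. The Banach spaces are designed so that a coarse Lipschitz embedding has to reveal a single branch together with its payment. Here we use the Ramsey method of Kalton and Randrianarivony \cite{KR} and Tsirelson's space, whose relevance to coarse geometry was shown in \cite{BLS}.

Section~\ref{sec:prelim} fixes the notation and constructs the trees. Sections~\ref{sec:metric} and~\ref{sec:banach} contain the reductions to metric spaces and to Banach spaces. Theorem~\ref{thm:char} is proved in Section~\ref{sec:char}, and Section~\ref{sec:final} collects some remarks.

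\section{Preliminaries and basic results}\label{sec:prelim}

\subsection{Codings and distances}
We use \cite{Ke} for descriptive set theory, and the codings of \cite{CDK2}. So $\Met$ is the space of metrics on $\Nat$, and $\Banach$ is the space of norms on $c_{00}$, restricted to the rational vectors. A code stands for its completion. A pseudometric $\rho:X^2\to[0,\infty]$ is \emph{analytic} if all the sets $\{\rho<r\}$ are analytic. A \emph{Borel-isometric reduction} is a Borel map that preserves distances.

A \emph{correspondence} between two sets is a relation $\Corr$ that projects onto both of them. For metric spaces, its \emph{distortion} is the supremum of $|d(a,a')-d(b,b')|$ over $a\Corr b$ and $a'\Corr b'$. The distances are the following infima.
\begin{itemize}
\item $\rho_{GH}$: of one half of the distortion of a correspondence.
\item $\rho_L$: of $\log\max\{\operatorname{Lip}f,\operatorname{Lip}f^{-1}\}$ over bijections $f$.
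\item $\rho_{HL}(M,N)$: of $\rho_{GH}(M,M')+\rho_L(M',N')+\rho_{GH}(N',N)$ over $M',N'$.
\item $\rho_{BM}$: of $\log\|T\|\|T^{-1}\|$ over surjective linear isomorphisms $T$.
\item $\rho_N$: of the Lipschitz distance between nets in the two Banach spaces.
\item $\rho_U$: of $\log(\operatorname{Lip}_\infty f\cdot\operatorname{Lip}_\infty f^{-1})$ over uniform homeomorphisms $f$, where $\operatorname{Lip}_\infty$ is the Lipschitz constant at infinity.
\end{itemize}
On Banach spaces we have, see \cite{CDK2},
\begin{equation}\label{eq:order}
2\rho_N\leq\rho_U\leq2\rho_L\leq\rho_{BM}.
\end{equation}

\begin{defin}\label{def:QI}
The \emph{quasi-isometry distance} $\rho_{QI}$ of two metric spaces is the infimum of $\log K$ over those $K\geq1$ for which there are a correspondence $\Corr$ and a constant $C$ with
\[
d(a,a')\leq Kd(b,b')+C,\qquad d(b,b')\leq Kd(a,a')+C\qquad(a\Corr b,\ a'\Corr b').
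\]
\end{defin}
This distance does not change on passing to dense subsets, so it is an analytic pseudometric on $\Met$. Composing correspondences gives $\rho_{QI}\leq\rho_{HL}\leq\rho_L$. The next fact follows by back and forth.

\begin{fact}\label{fact:bf}
For a correspondence $\Corr$ between countable sets $A$ and $B$, there is a bijection $A\times\Nat\to B\times\Nat$ which sends each $(a,i)$ to some $(b,i')$ with $a\Corr b$.
\end{fact}

Enumerate the nonempty binary words in order of nondecreasing length, and let $j(\sigma)\geq1$ be the index of $\sigma$. Then $|\sigma|\leq j(\sigma)<2^{|\sigma|+1}$.

\subsection{Trees associated with an analytic pseudometric}
Until the end of Section~\ref{sec:banach}, we fix an analytic pseudometric $\rho$ on $X$ and $\eps\geq0$. We may assume that $X=2^\Nat$, by embedding $X$ there and placing the new points at distance $\infty$ from all others.

For each rational $r>\eps$ choose a tree $S_r$ on $2\times2\times\Nat$ such that
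\[
\rho(x,y)<r\iff\exists\alpha\in\Nat^\Nat\ \forall n:\ (x|n,y|n,\alpha|n)\in S_r.
\]
We may assume that for all $u,v\in2^n$ there is $a$ with $(u,v,a)\in S_r$. Indeed, double the first entry of every third coordinate, and then add, for each $n$, all triples of length at most $n$ whose third coordinate is constantly $2n+1$. This adds no infinite branch.

An \emph{$n$-path} $p$ consists of a word $u_0\in2^n$ and $k\geq0$ \emph{steps} $(u_{i-1},u_i,a_i,r_i)$, $1\leq i\leq k$, where $r_i>\eps$ is rational and $(u_{i-1},u_i,a_i)\in S_{r_i}$. It \emph{ends} at $u_k$. Its \emph{label}, \emph{length} and \emph{number of steps} are
\[
\lambda(p)=u_0,\qquad\ell(p)=r_1+\dots+r_k,\qquad\kappa(p)=k.
\]
For an $(n+1)$-path $p'$, let $p'|n$ be the $n$-path obtained by truncating all its words. We write $p\to p'$ if $\lambda(p')$ extends $\lambda(p)$ and
\[
\text{either}\quad p'|n=p,\qquad\text{or}\quad\kappa(p')>\kappa(p)\ \text{ and }\ \ell(p')\geq\ell(p).
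\]

\begin{defin}
For $x\in X$, let $T_x$ be the set of all sequences
\[
t=((p_1,i_1),\dots,(p_n,i_n)),\qquad n\geq1,
\]
where $i_k\in\Nat$, $p_k$ is a $k$-path ending at $x|k$, and $p_1\to\dots\to p_n$. We order $T_x$ by extension. The \emph{level} of $t$ is $|t|=n$. The values $\lambda(t)$, $\ell(t)$, $\kappa(t)$ are those of $p_n$, and $j(t)=j(\lambda(t))$.
\end{defin}

The functions $\ell$ and $\kappa$ are nondecreasing on $T_x$, and $\eps\kappa\leq\ell$. Every nonempty word labels infinitely many nodes, as one-step paths show. All the $T_x$ are subsets of one countable set, and whether $t\in T_x$ depends on finitely many digits of $x$. So $T_x$ can be enumerated in a Borel way. The metrics and norms below are defined from $T_x$ by countable operations, and therefore they give Borel maps into $\Met$ and $\Banach$.

\begin{lemma}\label{lem:tree}
Let $x,y\in X$.
\begin{enumerate}[label=(\roman*)]
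\item $T_x$ contains a chain $t_1<t_2<\dots$ with $\lambda(t_n)=x|n$ and $\ell(t_n)=\kappa(t_n)=0$. We call it the \emph{trivial branch}.
\item If $x\neq y$ and $r>\rho_\eps(x,y)$ is rational, then there is an order isomorphism $\pi:T_x\to T_y$ which preserves $\lambda$ and satisfies $|\ell\circ\pi-\ell|\leq r$ and $|\kappa\circ\pi-\kappa|\leq1$.
\item Suppose that $T_y$ contains an infinite chain, labelled by initial segments of $x$, on which $\ell\leq r$ and $\kappa$ is bounded. Then $\rho_\eps(x,y)\leq r$. If $\eps>0$, the condition on $\kappa$ is automatic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use paths with no steps.

For (ii), let $\alpha$ and $\alpha'$ witness $\rho(x,y)<r$ and $\rho(y,x)<r$. Consider the steps $e_n=(x|n,y|n,\alpha|n,r)$ and $e_n'=(y|n,x|n,\alpha'|n,r)$. Let $p$ and $q$ be $n$-paths ending at $x|n$ and $y|n$. We say that they \emph{match} if $q=pe_n$ or $p=qe'_n$, where juxtaposition means appending a step. Matching paths have equal labels, their lengths differ by $r$, and their numbers of steps differ by $1$. For $n=1$, matching is a correspondence.

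Suppose that $p$ and $q$ match, say $q=pe_n$; the other case is symmetric. If $p\to p'$ and $p'$ ends at $x|(n+1)$, then $q\to p'e_{n+1}$ by the same clause of the definition. If $q\to q'$ and $q'$ ends at $y|(n+1)$, then $p\to q'e'_{n+1}$ by the second clause. So matching is a correspondence between the successors of $p$ and those of $q$. Fact~\ref{fact:bf} now defines $\pi$ level by level, so that the last paths of $t$ and $\pi(t)$ always match.

In (iii), the chain determines a sequence $p_1\to p_2\to\dots$. As $\kappa(p_n)$ is eventually constant, $p_{n+1}|n=p_n$ for all large $n$. The union of these paths gives points $x=x_0,\dots,x_k=y$ and witnesses to $\rho(x_{i-1},x_i)<r_i$, where $r_i>\eps$ and $\sum r_i\leq r$. Hence $\rho_\eps(x,y)\leq r$.
\end{proof}

\section{Reductions from analytic pseudometrics to pseudometrics on \texorpdfstring{$\Met$}{M}}\label{sec:metric}

Put $R_j=4^{j^2}$. Let a countable set $A$ be partitioned into infinite \emph{layers} $A_j$, $j\geq1$, and write $R(a)=R_j$ for $a\in A_j$. Given a symmetric function $f$ with $0\leq f(a,b)\leq\min\{R(a),R(b)\}$, set
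\[
d(a,b)=\max\{R(a),R(b)\}+f(a,b),\qquad a\neq b.
\]
This is a metric, because $d(a,b)\leq R(a)+R(b)\leq d(a,c)+d(c,b)$ for distinct $a,b,c$. We call $(A,d)$ the \emph{layered space} given by $f$.

\begin{lemma}\label{lem:layers}
Let $\Corr$ be a correspondence of distortion at most $K<\infty$ between layered spaces $A$ and $A'$, given by $f$ and $f'$. For all large $j$ it restricts to a bijection $\pi:A_j\to A_j'$. On these layers, $|f(a,b)-f'(\pi a,\pi b)|\leq K$.
\end{lemma}
\begin{proof}
Let $R_{j-1}>K$. Suppose that $a\in A_j$ corresponds to $b\in A'_i$ with $i<j$. Pick $b'\in A'_{j-1}\setminus\{b\}$ and $a'\Corr b'$. Since $K<d(b,b')\leq2R_{j-1}$, we get $a'\neq a$ and $R_j\leq d(a,a')<3R_{j-1}$, which is false. By symmetry, $\Corr$ preserves the layers with $R_{j-1}>K$. It is bijective on them, because their points are more than $K$ apart. The last assertion follows.
\end{proof}

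\begin{prop}\label{prop:GH}
If $\eps>0$, then $\rho_\eps$ is Borel-isometrically reducible to $\rho_{GH}$.
\end{prop}
\begin{proof}
Let $M_x$ be the layered space on $T_x$ with layers $\{t:j(t)=j\}$, given by
\[
f(s,t)=\begin{cases}\min\{2\ell(s),R(s)\}&\text{if }s<t,\\ \min\{R(s),R(t)\}&\text{if $s$ and $t$ are incomparable.}\end{cases}
\]
The map from Lemma~\ref{lem:tree}(ii) has distortion at most $2r$. So $\rho_{GH}(M_x,M_y)\leq\rho_\eps(x,y)$.

Conversely, take a correspondence of distortion at most $K$. Apply Lemma~\ref{lem:layers} and put $s_n=\pi(t_n)$, where $(t_n)$ is the trivial branch of $T_x$. For all large $m<n$ we have $\lambda(s_m)=x|m$ and $f(s_m,s_n)\leq K<R(s_m)$. Thus $s_m<s_n$ and $2\ell(s_m)\leq K$. By Lemma~\ref{lem:tree}(iii), $\rho_\eps(x,y)\leq K/2$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}(1). Its case $\eps=0$ is Theorem~\ref{thm:QI}.

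\begin{prop}\label{prop:QI}
There is a Borel map $x\mapsto N_x\in\Met$ with $\rho_{QI}(N_x,N_y)=\rho_\eps(x,y)$. If $\eps>0$, the same equality holds for $\rho_{HL}$ and $\rho_L$.
\end{prop}
\begin{proof}
Put $D_0=0$ and $D_n=R_{2^{n+1}}$ for $n\geq1$. Let $c=1+1/\eps$ if $\eps>0$, and $c=1$ otherwise. Add a root to $T_x$, and join every node of level $n$ to its parent by a path of $D_n-D_{n-1}$ unit edges. Call this graph $\Gamma_x$. To each $t\in T_x$ attach two \emph{leaves} $t'$ and $t''$, by single edges of the respective lengths
\[
R_{j(t)}\exp(\min\{\ell(t),|t|\})\qquad\text{and}\qquad c+\min\{\kappa(t),|t|\}.
\]
Let $N_x$ be the vertex set with the path metric. The \emph{height} of a point is its distance from the root. Note that $D_{n-1}$ and the lengths of the leaf edges at level $n$ are $o(D_n)$.

The map from Lemma~\ref{lem:tree}(ii) induces a bijection $N_x\to N_y$. It preserves the unit edges, scales the edges $tt'$ by factors in $[e^{-r},e^r]$, and changes the edges $tt''$ by at most $1$. A path contains at most two leaf edges, so $\rho_{QI}(N_x,N_y)\leq r$. If $\eps>0$, the edges $tt''$ change by factors of at most $1+1/c\leq e^r$, and so $\rho_L(N_x,N_y)\leq r$.

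It remains to show that $\rho_\eps(x,y)\leq\log K$ whenever $\Corr\subseteq N_x\times N_y$, $K$ and $C$ are as in Definition~\ref{def:QI}.

Step 1: Let $\iota(a)\geq1$ be the distance from $a$ to the nearest other point. We show that $a\Corr b$ implies
\begin{equation}\label{eq:iso}
\iota(a)\leq K\iota(b)+C\qquad\text{and}\qquad\iota(b)\leq K\iota(a)+C.
\end{equation}
It is enough to prove the first inequality when $\iota(a)>K+C$. If a vertex of $\Gamma_y$ corresponded to $a$, so would its neighbours, and hence the whole unbounded graph $\Gamma_y$. This is impossible. So $b$ is a leaf whose neighbour corresponds to a point other than $a$, and the inequality follows.

Step 2: Let $(t_n)$ be the trivial branch of $T_x$, and let $t_n'\Corr b_n$. From now on $n$ is large. By \eqref{eq:iso}, $b_n$ is a leaf attached to some $s_n\in T_y$, and $\iota(b_n)$ is within a constant factor of $R_{j(x|n)}$. The height of $b_n$ is within a constant factor of $D_n$, so $|s_n|=n$. Since $\iota(s_n'')\leq c+n$, we have $b_n=s_n'$. Since $e^jR_j=o(R_{j+1})$, we have $\lambda(s_n)=x|n$. Now \eqref{eq:iso} gives $\limsup\ell(s_n)\leq\log K$.

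Step 3: Let $a\Corr s_n''$. Then $d(a,t'_n)=o(D_n)$, and $a\neq t_n'$ because $d(s_n',s_n'')>C$. So $a\in\Gamma_x\cup\{t_n''\}$ and $\iota(a)\leq c$. By \eqref{eq:iso}, the sequence $\kappa(s_n)$ is bounded.

Step 4: Consider two points of $N_y$ with heights $h,h'>2D_{n-1}$. If they lie above different nodes of level $n-1$, their distance is at least $h+h'-2D_{n-1}>\max\{h,h'\}$. Follow the path from $t'_n$ to $t'_{n+1}$ and choose corresponding points in $N_y$, starting with $s_n'$ and ending with $s'_{n+1}$. Their heights are at least $D_n/K-O(1)$. The first jump is $o(D_n)$, the last one is $o(D_{n+1})$, and the others are $O(1)$. Hence all these points lie above the same node of level $n-1$.

It follows that the parents of the nodes $s_n$ form a chain. By monotonicity and Steps 2 and 3, on this chain $\ell\leq\log K$ and $\kappa$ is bounded. Lemma~\ref{lem:tree}(iii) finishes the proof.
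\end{proof}

\section{Reductions from analytic pseudometrics to pseudometrics on \texorpdfstring{$\Banach$}{B}}\label{sec:banach}

In this section $\eps>0$, and we prove Theorem~\ref{thm:main}(2). The space $B_x$ will be a sum of spaces $E_{j(t)}$, $t\in T_x$. The summands record the labels, while the norm of the sum records the order and the function $\ell$. Both are built from the following space.

\begin{fact}[\cite{CO}, see also {\cite[Chapter V]{CS}}]\label{fact:Z}
There is a reflexive space $Z$ with a normalized $1$-unconditional basis $(z_a)_{a\in\Nat}$ such that $\|v_1+\dots+v_N\|_Z\leq2\max_i\|v_i\|_Z$ whenever $v_1,\dots,v_N$ have disjoint supports contained in $[N,\infty)$.
\end{fact}
This is the dual of the modified Tsirelson space.

\subsection{The outer norm}
Put $n_0=2$. For $k\geq1$ put $\delta_k=2^{-k}/\log(2n_{k-1})$, and choose an integer $n_k>n_{k-1}$ with $\delta_k\log n_k\geq k!$. The function $\psi_k(s)=\min\{k!,\delta_ks\}$ is concave, nondecreasing and subadditive on $[0,\infty)$. Moreover,
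\begin{equation}\label{eq:psi}
\psi_k(\log n_k)=k!,\qquad\psi_l(\log(2n_k))\leq2^{-l}\quad(l>k).
\end{equation}
For odd $k$, let $\mathcal F_k$ consist of all nonempty finite subsets of $T_x$, and let $w_k=e^{\ell/2}$. For even $k$, let $\mathcal F_k$ consist of all nonempty finite chains, and let $w_k=e^{-\ell/2}$. For $g:T_x\to\Rea$ define
\[
\mu_k(g)=\sup_{F\in\mathcal F_k}\frac{\psi_k(\log|F|)}{|F|}\sum_{t\in F}w_k(t)|g(t)|,
\]
\[
\|g\|=\max\Big\{\sup_te^{\ell(t)/2}|g(t)|,\ \sup_m\Big\|\sum_{k\leq m}\mu_k(g)z_{2n_k}\Big\|_Z\Big\}.
\]
Let $\Lambda_x$ be the Banach lattice of all $g$ with $\|g\|<\infty$. Its norm dominates the supremum norm and is lower semicontinuous under pointwise convergence. Since $\sum\delta_k\leq1$, the indicator of a node $t$ has norm $e^{\ell(t)/2}$.

\begin{lemma}\label{lem:outer}
\begin{enumerate}[label=(\roman*)]
\item For $\theta>0$, the number of nodes with $e^{\ell(t)/2}|g(t)|\geq\theta$ is bounded in terms of $\|g\|/\theta$.
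\item Let $k\geq2$ and $N\leq2n_k$. Let $g=\max_{i\leq N}g_i$, where $g_i\geq0$ and $\|g_i\|\leq1$. Then
\[
\|g\|\leq\mu_k(g)+8(k-1)!.
\]
If moreover $w_kg\leq\eta$ pointwise, then $\mu_k(g)\leq1+\eta\,k!$.
\item The indicators of the nodes form a $1$-unconditional basis of $\Lambda_x$, and $\Lambda_x$ is reflexive.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If there are $n_k$ such nodes and $k$ is odd, then $\|g\|\geq\mu_k(g)\geq\theta\,k!$.

(ii) Let $l\geq1$, $F\in\mathcal F_l$ and $w_lg\leq\eta$. Partition $F$ into sets $F_i$ on which $g=g_i$, and put $\gamma_i=|F_i|/|F|$. We omit the empty parts. Subadditivity gives
\[
\frac{\psi_l(\log|F|)}{|F|}\sum_Fw_lg\leq\sum_i\gamma_i\Big(\mu_l(g_i)+\eta\,\psi_l\big(\log\tfrac1{\gamma_i}\big)\Big).
\]
By concavity and the inequality $\sum\gamma_i\log(1/\gamma_i)\leq\log N$, we obtain
\begin{equation}\label{eq:entropy}
\mu_l(g)\leq\max_i\mu_l(g_i)+\eta\,\psi_l(\log N).
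\end{equation}
This proves the second assertion. For the first one, use \eqref{eq:entropy} with $\eta=1$. We get $\sum_{l<k}\mu_l(g)\leq\sum_{l<k}(1+l!)\leq4(k-1)!$. Next, split the indices $l>k$ according to which $i$ attains $\max_i\mu_l(g_i)$. Fact~\ref{fact:Z} and \eqref{eq:psi} then give $\|\sum_{l>k}\mu_l(g)z_{2n_l}\|_Z\leq2+1$. As $\sup e^{\ell/2}g\leq1$, the assertion follows.

(iii) Let $g\in\Lambda_x$. The series $\sum\mu_k(g)z_{2n_k}$ converges, because $Z$ is reflexive. By (i), $e^{\ell/2}g$ vanishes at infinity. Also, $\mu_k(g')\leq k!\sup e^{\ell/2}|g'|$ for every $g'$. Hence $g$ is the norm limit of its finite restrictions, and the indicators form a boundedly complete basis. By (ii), a sum of $n_k\geq e^{k!}$ disjoint unit vectors has norm $O(k!)$. So no block sequence is equivalent to the basis of $\ell_1$, and James's theorem gives reflexivity.
\end{proof}

\subsection{The summands}
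Put $L_0=1$. Choose increasing integers $p_j$, $j\geq1$, and define $L_j$ so that
\[
2^{p_j}\geq\max\{2L_{j-1},2n_{j^2}\},\qquad L_j=j^{p_j}.
\]
For $v\in Z$ let $\nu_j(v)=\sup_{|F|\leq L_j}\|v|_F\|_{\ell_{p_j}}$. Then $\nu_j(v)\leq j\|v\|_\infty$. Let $E_j$ be $Z$ with the equivalent norm $\max\{\|v\|_Z,\nu_j(v)\}$.

Call $v_1,\dots,v_N\in Z$ \emph{spread} if their supports are disjoint and at most one of them is not contained in $[N,\infty)$. In that case
\begin{equation}\label{eq:spread}
\Big\|\sum v_i\Big\|_Z\leq3\max\|v_i\|_Z,\qquad\nu_l\Big(\sum v_i\Big)\leq\min\{N^{1/p_l},l\}\max\|v_i\|_{E_l}.
\end{equation}

\begin{lemma}\label{lem:inner}
Let $v_1,\dots,v_N$ be spread.
\begin{enumerate}[label=(\roman*)]
\item If $N\leq2n_k$, then $\|\sum v_i\|_{E_l}\leq3\sqrt k\max\|v_i\|_{E_l}$ for every $l$.
\item If $N=L_j$ and $l\neq j$, then $\|\sum v_i\|_{E_l}\leq3\max_{|J|\leq L_{j-1}}\|\sum_{i\in J}v_i\|_{E_l}$.
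\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq:spread}. In (i), either $l\leq\sqrt k$ or $N^{1/p_l}\leq2$. In (ii), if $l>j$, then again $N^{1/p_l}\leq2$. If $l<j$, then each set $F$ in the definition of $\nu_l$ meets at most $L_{j-1}$ of the supports.
\end{proof}

\subsection{The reduction}
For a family $v=(v(t))_{t\in T_x}$ with $v(t)\in E_{j(t)}$, write $|v|(t)=\|v(t)\|_{E_{j(t)}}$. Define
\[
B_x=\{v:|v|\in\Lambda_x\},\qquad\|v\|=\big\||v|\big\|.
\]
This space has a $1$-unconditional basis indexed by $T_x\times\Nat$. It is reflexive, being a sum of reflexive spaces over an unconditional basis of a reflexive space. The essential point is the following lower estimate.

\begin{prop}\label{prop:lower}
Suppose that $f:B_x\to B_y$ satisfies
\[
K^{-1}\|u-v\|-C\leq\|f(u)-f(v)\|\leq\|u-v\|+C\qquad(u,v\in B_x).
\]
Then $\rho_\eps(x,y)\leq\log K$.
\end{prop}

We first record the gliding hump argument that we need; compare \cite{KR}. Fix a free ultrafilter $\mathcal U$ on $\Nat$. We write $[\mathbb M]^N$ for the set of increasing $N$-tuples from $\mathbb M$.

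\begin{lemma}\label{lem:hump}
Let $Y$ be reflexive, with a $1$-unconditional basis indexed by a countable set $I$. Let $\Phi:[\Nat]^N\to Y$ be bounded, and let $\Phi_\infty=\lim_{a_1\to\mathcal U}\cdots\lim_{a_N\to\mathcal U}\Phi(\bar a)$ in the weak topology. Let $\beta>0$, and let a finite set $V^+\supseteq V$ be given for every finite $V\subseteq I$. Then there are an infinite $\mathbb M\subseteq\Nat$, finite sets $W_0$ and $W_a$ $(a\in\mathbb M)$, and a map $\Psi:[\mathbb M]^N\to Y$ such that:
\begin{itemize}
\item $W_a$ is disjoint from $(W_0\cup\bigcup_{a'<a}W_{a'})^+$;
\item $\|\Psi(\bar a)-\Phi(\bar a)\|\leq\beta$, and $\Psi(\bar a)$ is supported in $W_0\cup W_{a_1}\cup\dots\cup W_{a_N}$;
\item $\Psi(\bar a)|_{W_0}$ does not depend on $\bar a$ and is within $\beta$ of $\Phi_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend $\Phi$ to shorter tuples by $\Phi(\bar a)=\lim_{b\to\mathcal U}\Phi(\bar a,b)$. Put $\gamma=\beta/(N+1)$, and choose $W_0$ so that $\Phi_\infty$ is within $\gamma$ of its restriction to $W_0$. Suppose that finitely many elements of $\mathbb M$ have been chosen, and let $V$ be the union of the sets chosen so far. For each of the finitely many tuples $\bar a$ of length less than $N$ from these elements, $\Phi(\bar a,b)-\Phi(\bar a)$ tends weakly to $0$ along $\mathcal U$. So we can choose a larger $b$ and a finite $W_b$ disjoint from $V^+$ such that all these differences are within $\gamma$ of their restrictions to $W_b$. Finally, write $\Phi(\bar a)$ as $\Phi_\infty$ plus $N$ successive differences, and let $\Psi(\bar a)$ be the sum of the corresponding restrictions.
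\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The proof has two parts. First we find finite chains in $T_y$ with the correct labels and small lengths. Then we assemble them into an infinite chain.

Fix $r>\log K$ and put $\eta=e^{-r}<1/K$. By Lemma~\ref{lem:outer}(i), there is $q\geq2$ such that no $g\in\Lambda_y$ with $\|g\|\leq3$ satisfies $|g|\geq\eta/4$ at $q-1$ nodes. Let $k$ be even and sufficiently large in terms of $K$, $\eta$ and $q$. Put
\[
n=n_k,\qquad\beta=\frac1{26\,n\,k!}.
\]
In particular, we require $14\beta<\eta$. Replacing $f$ by $v\mapsto(f(Rv)-f(0))/R$ with large $R$, we may assume that $f(0)=0$ and $C=\beta$.

Let $(t_m)$ be the trivial branch of $T_x$. Consider $\bar m=(m_1<\dots<m_n)$, and put $j_i=j(x|m_i)$. We always take $m_1$ so large that $2/j_1\leq\beta$ and $2^{1/p_{j_1}}\leq1+\beta$. Let $N=\sum_iL_{j_i}$, and split $\{1,\dots,N\}$ into consecutive intervals $I_1,\dots,I_n$ with $|I_i|=L_{j_i}$. For $\bar a\in[\Nat]^N$ let $\omega(\bar a)\in B_x$ be supported on the nodes $t_{m_i}$, with
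\[
\omega(\bar a)(t_{m_i})=\frac1{j_i}\sum_{b\in I_i}z_{2N+a_b}.
\]
Each of these $n$ components has norm $1$. Define $G_{\bar m}\in\Lambda_y$ as the pointwise limit
\[
G_{\bar m}=\lim_{a_1\to\mathcal U}\cdots\lim_{a_N\to\mathcal U}|f(\omega(\bar a))|.
\]
Then $\|G_{\bar m}\|\leq n+1$. Moreover,
\begin{equation}\label{eq:G}
\|G_{\bar m}-G_{\bar m'}\|\leq3\quad\text{if $\bar m$ and $\bar m'$ differ in one position only.}
\end{equation}
To see this, use the same variables for the common components, and insert both groups of variables for the remaining component at its position. The two test vectors are at distance at most $2$, and we pass to the iterated limit.

\begin{claim}\label{claim:chain}
For every such $\bar m$ there is a chain $s_1<\dots<s_q$ in $T_y$, with labels among $x|m_1,\dots,x|m_n$, on which $\ell<r$ and $G_{\bar m}\geq\eta/2$.
\end{claim}
\begin{proof}
Step 1: We decompose the images into blocks. Apply Lemma~\ref{lem:hump} to
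\[
\Phi(\bar a)=\big(f(\omega(\bar a)),|f(\omega(\bar a))|\big)\in B_y\oplus_\infty\Lambda_y.
\]
Here $V^+$ is obtained from $V$ by adding the first $2N$ coordinates of every summand of $B_y$ that $V$ meets. So in each summand, at most one set $W_a$ meets the first $2N$ coordinates. This makes all the families used below spread.

Choose $a_1<a_1'<\dots<a_N<a_N'$ in $\mathbb M$. For $J\subseteq I_i$, let $\bar a^J$ be $\bar a$ with $a_b$ replaced by $a_b'$ for all $b\in J$. By Fact~\ref{fact:Z} and the choice of $p_j$, the norm $\|\omega(\bar a)-\omega(\bar a^J)\|$ is at most $1$. If $|J|\leq L_{j_i-1}$, it is at most $2/j_i\leq\beta$. The vector $\Psi(\bar a^J)$ vanishes on $W_J=\bigcup_{b\in J}W_{a_b}$. Unconditionality therefore gives
\begin{equation}\label{eq:blocks}
\|\Psi(\bar a)|_{W_J}\|\leq1+3\beta,\qquad\text{and}\qquad\|\Psi(\bar a)|_{W_J}\|\leq4\beta\ \text{ if }|J|\leq L_{j_i-1}.
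\end{equation}
Let $H_i$ be the $B_y$-component of $\Psi(\bar a)|_{W_{I_i}}$. Then $\|H_i\|\leq1+3\beta$. From \eqref{eq:blocks}, \eqref{eq:spread} and Lemma~\ref{lem:inner}(ii), we get for every $t\in T_y$
\begin{equation}\label{eq:labels}
\|H_i(t)\|_Z\leq12\beta,\qquad\text{and}\qquad|H_i|(t)\leq12\beta\ \text{ unless }\lambda(t)=x|m_i.
\end{equation}
Define $H_i'$ from $\bar a'$ in the same way. It satisfies the same estimates.

Step 2: We estimate the blocks from below. Put
\[
D=\sum_{i\leq n}(H_i-H_i'),\qquad g=\max_{i\leq n}\max\{|H_i|,|H_i'|\}.
\]
The function $|\omega(\bar a)-\omega(\bar a')|$ is the indicator of a chain of $n_k$ nodes with $\ell=0$. Its norm is at least $k!$ by \eqref{eq:psi}. Since the parts on $W_0$ cancel, $\|D\|\geq k!/K-3\beta$.

At a given node, at most one $i$ has the matching label. For this $i$, \eqref{eq:labels} and the bound $2^{1/p_{j_i}}\leq1+\beta$ give $|H_i-H_i'|\leq(1+\beta)g+24\beta$ at that node. Every other $i$ contributes at most $24\beta$. As $g\leq2$, we obtain $|D|\leq g+1/k!$. Lemma~\ref{lem:inner}(i) gives also $|D|\leq3\sqrt k\,g$. Hence
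\[
|D|\leq g+3\sqrt k\,\min\{g,1/k!\}.
\]
The function $\bar g=g/(1+3\beta)$ is the maximum of $2n$ nonnegative functions from the unit ball. By Lemma~\ref{lem:outer}(ii), $\|\min\{\bar g,1/k!\}\|\leq2+8(k-1)!$. So the last term above has norm $O(k!/\sqrt k)$. Another application of that lemma yields
\begin{equation}\label{eq:large}
\mu_k(\bar g)\geq\big(1/K-O(k^{-1/2})\big)\,k!,
\end{equation}
where the implied constant is absolute.

Step 3: We find the chain. Let $P=\{t:e^{-\ell(t)/2}\bar g(t)>\eta\}$. As $e^{\ell/2}\bar g\leq1$, we have $\ell<r$ on $P$. By Lemma~\ref{lem:outer}(ii), $\mu_k(\bar g1_{T_y\setminus P})\leq1+\eta\,k!$. Since $\eta<1/K$ and $k$ is large, \eqref{eq:large} gives $\mu_k(\bar g1_P)>2q$. Each node contributes at most $1$ to the sums defining this seminorm, and $k$ is even. So $P$ contains a chain of $2q$ nodes.

At each of them, some $|H_i|$ or $|H_i'|$ exceeds $\eta$. Interchanging $\bar a$ and $\bar a'$ if necessary, we get a chain of $q$ nodes $s$ with $|H_i|(s)>\eta$ for some $i$. By \eqref{eq:labels}, $\lambda(s)=x|m_i$. By unconditionality, $|f(\omega(\bar a))|(s)\geq\eta-\beta$.

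Finally, the $\Lambda_y$-component of $\Psi(\bar a)$ consists of a vector within $\beta$ of $G_{\bar m}$ and of $N$ disjoint blocks. These have norm at most $4\beta$ by \eqref{eq:blocks}. Thus $|f(\omega(\bar a))|$ and $G_{\bar m}$ differ by at most $6\beta$ at every node, and $G_{\bar m}(s)\geq\eta-7\beta\geq\eta/2$.
\end{proof}

Choose such a chain $s_1(\bar m)<\dots<s_q(\bar m)$ for every $\bar m$. By Ramsey's theorem, there is an infinite set $\mathbb K$ with the following two properties on $[\mathbb K]^n$. First, the level of $s_1(\bar m)$ is $m_{i_0}$ for a fixed $i_0$. Second, for each $i\leq n$ and $b\leq q$, the equality $s_b(\bar m)=s_b(\bar m')$ holds either for all or for none of the pairs that differ exactly in position $i$. In the former case we say that $s_b$ \emph{ignores} $i$.

We claim that every $i$ is ignored by some $s_b$ with $b\geq2$. Take distinct tuples $\bar m^0,\dots,\bar m^Q$ that differ only in position $i$, where $Q$ is arbitrarily large. By \eqref{eq:G} and the choice of $q$, for every $u\leq Q$ there is $b\geq2$ with
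\[
G_{\bar m^0}\big(s_b(\bar m^u)\big)\geq\eta/4.
\]
By Lemma~\ref{lem:outer}(i), the size of the set $\{G_{\bar m^0}\geq\eta/4\}$ is bounded in terms of $n$ and $\eta$. So for large $Q$, two values of $u$ give the same $b$ and the same node. This $s_b$ ignores $i$.

The node $s_1(\bar m)$ is the predecessor of $s_b(\bar m)$ at level $m_{i_0}$. Consequently $s_1$ ignores every $i\neq i_0$. Any two tuples with the same entry in position $i_0$ are connected by changing the other entries one at a time. Hence $s_1(\bar m)=s(m_{i_0})$ for some function $s$. The position $i_0$ is also ignored by some $s_b$, so $s(m)$ and $s(m')$ lie below a common node for all large $m,m'\in\mathbb K$. The nodes $s(m)$ therefore form an infinite chain with labels $x|m$, on which $\ell<r$. By Lemma~\ref{lem:tree}(iii), $\rho_\eps(x,y)\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The map $\pi$ from Lemma~\ref{lem:tree}(ii) preserves chains and the summands $E_{j(t)}$. It changes the weights $e^{\pm\ell/2}$ by factors in $[e^{-r/2},e^{r/2}]$. So it induces an isomorphism $T:B_x\to B_y$ with $\|T\|,\|T^{-1}\|\leq e^{r/2}$. Thus $\rho_{BM}(B_x,B_y)\leq\rho_\eps(x,y)$.

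If $\rho_N(B_x,B_y)<r$, compose a bijection of nets witnessing this with a map of bounded displacement from $B_x$ onto the first net, and multiply by $e^{-r}$. The result satisfies the hypothesis of Proposition~\ref{prop:lower} with $K=e^{2r}$. Hence $\rho_\eps(x,y)\leq2\rho_N(B_x,B_y)$, and \eqref{eq:order} gives all the equalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\rho$ be $0$ on $E$ and $\infty$ elsewhere, and apply Theorem~\ref{thm:main}. A scalar multiple of any coarse Lipschitz embedding satisfies the hypothesis of Proposition~\ref{prop:lower}. The relations of finite distance are analytic by \cite{CDK2}.
\end{proof}

\section{Isometric reductions to the Gromov-Hausdorff distance}\label{sec:char}

\begin{defin}\label{def:pres}
A \emph{presentation} of a pseudometric $\rho$ on a standard Borel space $X$ consists of a compatible Polish topology on $X$, a Polish group $G$, and an analytic set of quadruples $(x,y,g,r)\in X^2\times G\times[0,\infty)$, written $x\xrightarrow{g,r}y$, such that:
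\begin{itemize}
\item $x\xrightarrow{1,0}x$ for every $x$;
\item $x\xrightarrow{g,r}y$ implies $y\xrightarrow{g^{-1},r}x$;
\item $x\xrightarrow{g,r}y$ and $y\xrightarrow{h,s}z$ imply $x\xrightarrow{hg,r+s}z$;
\item $\rho(x,y)=\inf\{r:x\xrightarrow{g,r}y\text{ for some }g\}$.
\end{itemize}
It is \emph{lower semicontinuous} if $\rho(x,y)\leq r$ whenever $x_k\xrightarrow{g_k,r_k}y_k$, $r_k\leq r$, $x_k\to x$, $y_k\to y$, and $(g_k)$ converges in $G$.
\end{defin}

Distances to sets in an analytic pseudometric need not be Borel functions. The following lemma provides substitutes.

\begin{lemma}\label{lem:borel}
Let $\Delta$ be an analytic pseudometric on a standard Borel space $\Omega$, and let $A\subseteq\Omega$ be Borel. Let $\varphi:\Omega\to[0,k]$ be Borel with $\varphi\leq\Delta(\cdot,A)$. Then there is a Borel $1$-Lipschitz function $F:\Omega\to[0,k]$ which vanishes on $A$ and satisfies $F\geq\varphi$.
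\end{lemma}
\begin{proof}
Put $H=\min\{k,\Delta(\cdot,A)\}$ and $F_0=\varphi$. Given a nonnegative Borel $F_n\leq H$, let $F_n'(u)=\sup_v(F_n(v)-\Delta(u,v))$. This function is $1$-Lipschitz, and $F_n\leq F_n'\leq H$. For rational $q>0$, the sets $\{F_n'>q\}$ and $\{H<q\}$ are analytic and disjoint. By Lusin's theorem, some Borel set $C_q$ contains the first and misses the second. Then $F_{n+1}=\sup_q q1_{C_q}$ is Borel and $F_n'\leq F_{n+1}\leq H$. Take $F=\sup F_n=\sup F_n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $x\mapsto d_x\in\Met$ be a Borel-isometric reduction to $\rho_{GH}$, and choose a Polish topology that makes it continuous. Let $G$ be the group of permutations of $\Nat\times\Nat$. Write $x\xrightarrow{g,r}y$ if the correspondence that $g$ induces on the first coordinates has distortion at most $2r$ with respect to $d_x$ and $d_y$. By Fact~\ref{fact:bf}, this is a presentation. It is lower semicontinuous, because the set of quadruples is closed.

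For the converse, we force an isometry by rescaled copies of one space, as in \cite{CDK2,Ku}. Refining the topology, we may assume that $X$ is a subspace of $2^\Nat$. We may also regard $G$ as a closed subgroup of the isometry group of a Polish metric space $(Y,d)$ of diameter at most $1$, namely the completion of $G$ in a left-invariant metric. Let $D=\{a_1,a_2,\dots\}$ be dense in $Y$, put $\bar a_k=(a_1,\dots,a_k)$, and equip $Y^k$ with the maximum metric. The formula
\[
\Delta_k\big((x,\bar u),(y,\bar v)\big)=\inf\big\{r+k\,d(g\bar u,\bar v):x\xrightarrow{g,r}y\big\}
\]
defines an analytic pseudometric on $X\times Y^k$. For $\sigma\in2^k$, put $A_\sigma=\{(z,\bar a_k):z|k=\sigma\}$ and
\[
\varphi_\sigma(y,\bar v)=\min\Big\{k,\ \inf_{y'|k=y|k}\Delta_k\big((y',\bar v),A_\sigma\big)\Big\}.
\]
This function is locally constant in $y$ and $k$-Lipschitz in $\bar v$, hence Borel. Let $F_\sigma\geq\varphi_\sigma$ be given by Lemma~\ref{lem:borel} for $\Delta_k$ and $A_\sigma$.

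We define a layered space $P_x$. Its layers are indexed by the pairs $(\sigma,i)$ with $\sigma$ nonempty and $0\leq i\leq|\sigma|$, listed in order of nondecreasing $|\sigma|$. The layer $(\sigma,0)$ consists of infinitely many copies of each element of $D^{|\sigma|}$. The other layers consist of infinitely many copies of each element of $D$. The function $f$ has the value
\begin{itemize}
\item $\min\{|\sigma|,|\tau|\}\,d(u,v)$ for $u$ in $(\sigma,i)$ and $v$ in $(\tau,i')$, where $i,i'\geq1$;
\item $|\sigma|\,d(u_i,v)$ for $\bar u$ in $(\sigma,0)$ and $v$ in $(\sigma,i)$, where $i\geq1$;
\item $2\max\{F_\sigma(x,\bar u),F_\sigma(x,\bar v)\}$ for $\bar u$ and $\bar v$ in $(\sigma,0)$;
\end{itemize}
and it is $0$ on all other pairs. The map $x\mapsto P_x$ is Borel.

Let $x\xrightarrow{g,r}y$ and $\eta>0$. By Fact~\ref{fact:bf}, each layer $(\sigma,i)$ has a permutation which sends every point $u$ to within $\eta/|\sigma|$ of $gu$. Together these give a bijection $P_x\to P_y$ of distortion at most $2r+2\eta$. So $\rho_{GH}(P_x,P_y)\leq\rho(x,y)$.

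Now take a correspondence of distortion at most $K$, and let $\pi$ be given by Lemma~\ref{lem:layers}. Let $u\in D$ and let $k$ be large. The images of the copies of $u$ in the layers $(\sigma,i)$ with $i\geq1$ and $|\sigma|\geq k$ form a subset of $Y$ of diameter at most $K/k$. These sets shrink to a point $hu$. By the first clause in the definition of $f$, the map $h$ is isometric. Its range is dense, since $\pi$ maps each layer onto itself. So $h$ extends to a surjective isometry of $Y$.

Let $\sigma=x|k$ with $k>K$ large, and let $\bar v$ be the image of a copy of $\bar a_k$ in the layer $(\sigma,0)$. The second clause gives $d(\bar v,h\bar a_k)\leq2K/k$. The third clause, applied to two copies of $\bar a_k$, gives $\varphi_\sigma(y,\bar v)\leq F_\sigma(y,\bar v)\leq K/2$. Given $\eta>0$, we thus find $x_k\xrightarrow{g_k,r_k}y_k$ with
\[
x_k|k=x|k,\qquad y_k|k=y|k,\qquad r_k+k\,d(g_k\bar a_k,\bar v)\leq K/2+\eta.
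\]
Then $g_k\to h$ pointwise, so $(g_k)$ converges in $G$. By lower semicontinuity, $\rho(x,y)\leq K/2+\eta$. Hence $\rho(x,y)\leq\rho_{GH}(P_x,P_y)$.
\end{proof}

\begin{cor}
Let a Polish group $G$ act continuously on a Polish space, and let $d$ be a lower semicontinuous invariant pseudometric on that space. Then $\inf_{g\in G}d(gx,y)$ is Borel-isometrically reducible to $\rho_{GH}$.
\end{cor}
\begin{proof}
The quadruples with $d(gx,y)\leq r$ form a closed set, which is a presentation.
\end{proof}

\section{Concluding remarks}\label{sec:final}
Above any positive scale, the six distances of Theorem~\ref{thm:main} are universal. When all scales are considered at once, $\rho_{QI}$ remains universal, whereas $\rho_{GH}$ realizes exactly the pseudometrics with a lower semicontinuous presentation.

The two remaining distances of \cite{CDK2}, the Kadets distance and the Gromov-Hausdorff distance between unit balls, are bounded. So Theorem~\ref{thm:main} cannot hold for them as stated. A bounded version follows by composing Proposition~\ref{prop:GH} with the reductions of \cite{CDK2}. There is $c>0$ such that, for every analytic equivalence relation and every $\eps>0$, some Borel map sends equivalent points to Banach spaces at distance at most $\eps$, and inequivalent points to spaces at distance at least $c$.

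By Proposition~\ref{prop:GH} and Theorem~\ref{thm:char}, every uniformly discrete analytic metric has a lower semicontinuous presentation. We do not know whether the same is true of every complete analytic metric.

\end{document}
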